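\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\newtheorem{exmp}[rem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hl}{\mathit{Hl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{On Algebraic Reductions of the Heun Equation\\ to the Hypergeometric Equation}
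\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reductions of the Heun equation to the hypergeometric equation are studied in which the change of independent variable is any algebraic function and the prefactor is arbitrary. It is proved that a Heun equation with such a reduction also has a rational one, with exactly $111$ exceptions up to the automorphisms of the equation. No restriction is placed on the parameters. The exceptions uniformize arithmetic Fuchsian groups, which are listed, and each can be reduced with the aid of one square root. For equations without Liouvillian solutions, the theorem extends to reductions involving the derivative of the hypergeometric function. For second-order Fuchsian equations with any number of singular points, three square roots are shown to suffice.
\end{abstract}

\section{Introduction}

The hypergeometric equation and the Heun equation are the normal forms of second-order Fuchsian equations on $\CP$ with three and four singular points. The monodromy of the first is known in closed form, and that of the second in general is not. One would therefore like to know which Heun equations have solutions of the form
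\begin{equation}\label{eq:red}
u(t)=A(t)\,y(R(t)),
\end{equation}
where $y$ runs through the solutions of a hypergeometric equation. Some condition on $R$ is needed, since locally any two second-order equations are related in this way with $R$ analytic.

Kuiken \cite{Kuiken} found the quadratic polynomial reductions. Maier \cite{Maier} classified the reductions of nontrivial Heun equations with $A=1$ and $R$ rational. He showed that $R$ is a polynomial of one of seven types, of degree at most $6$. The restriction on $A$ has since been removed. Vidunas and Filipuk \cite{VF1,VF2} listed $61$ rational reductions with a free parameter, and van Hoeij and Vidunas \cite{vHV} computed the $366$ Galois orbits of Belyi functions, of degree up to $60$, which give the reductions without one. These lists cover the rational reductions of Heun equations that have no Liouvillian solutions.

The restriction on $R$ has remained. An algebraic reduction occurs in Joyce's work on lattice Green functions \cite{Joyce}, and the extension of the classification to algebraic $R$ was proposed in \cite[\S\,1]{Maier}. Further algebraic transformations come from modular and Shimura curves \cite{Elkies,TuYang}, and there are algorithms that search for them \cite{IvH}. But the enumeration of branching patterns used in the rational case does not carry over, because the curve on which $R$ is defined is unknown. Van Hoeij, van Straten and Zudilin \cite{HSZ} point to the lack of a bound on the algebraic degree of $R$ as the main difficulty in excluding a hypergeometric solution.

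Our main result (Theorem \ref{thm:main}) removes the restriction. \emph{If a Heun equation has a reduction \eqref{eq:red} with $R$ algebraic, it has one with $R$ rational, unless it is one of exactly $111$ equations. For each of these, one square root is necessary and sufficient.} Together with \cite{VF1,VF2,vHV}, this determines all non-Liouvillian Heun equations that have an algebraic reduction. The theorem also treats reductions involving $y'$. In \S\,\ref{sec:general} we show that for any second-order Fuchsian equation on $\CP$ with a reduction, $R$ may be chosen of degree at most $8$ over $\C(t)$.

The proof has two parts. As noted in \cite{HSZ}, two conjugates of an irrational $R$ give an algebraic transformation of the hypergeometric equation into itself. In \S\,\ref{sec:main} we show that, in the non-Liouvillian case, all such transformations come from a single rational quotient of the equation, unless it belongs to an arithmetic triangle group. The model for this is Margulis's theorem on commensurators \cite{Margulis}, in the form given by Mochizuki \cite{Mochizuki} for \'etale correspondences. We borrow the term `core' from that theory, in which the role of invariant differentials was studied by Krishnamoorthy \cite{Krish}. Those results do not apply here, since our monodromy groups need not be discrete and our correspondences need not be \'etale, so we give a direct argument. The second part, in \S\,\ref{sec:groups}, is an enumeration of arithmetic groups. It rests on the work of Takeuchi \cite{Tak1,Tak2} and Borel \cite{Borel}, and can be checked by hand. Equations with Liouvillian solutions are treated in \S\,\ref{sec:liouville}.

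\section{Preliminaries}

\subsection{The Equations}\label{sec:eqs}

The hypergeometric and Heun equations are
\begin{gather}
y''+\Bigl(\frac cz+\frac{a+b-c+1}{z-1}\Bigr)y'+\frac{ab}{z(z-1)}\,y=0,\tag{$\mathfrak h$}\\
u''+\Bigl(\frac\gamma t+\frac\delta{t-1}+\frac\epsilon{t-d}\Bigr)u'+\frac{\alpha\beta t-q}{t(t-1)(t-d)}\,u=0,\tag{$\mathfrak H$}
\end{gather}
where $d\ne0,1$ and $\gamma+\delta+\epsilon=\alpha+\beta+1$. The parameters are otherwise arbitrary complex numbers. When counting Heun equations, we identify those related by M\"obius transformations of $t$ and multiplication of $u$ by powers of $t$, $t-1$, $t-d$. Below, an \emph{equation} is always linear, Fuchsian and of second order.

\begin{defn}
A \emph{reduction} of an equation on the $t$-sphere is a formula \eqref{eq:red}, with $R$ nonconstant and algebraic and $A$ locally analytic, which maps the local solutions of some equation $(\mathfrak h)$ onto those of the given equation. It is \emph{rational} if $R\in\C(t)$. An \emph{extended reduction} is a formula
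\[
u(t)=A(t)\bigl[B_0(t)\,y(R(t))+B_1(t)\,y'(R(t))\bigr]
\]
with the same property, where $B_0,B_1$ are also algebraic. It is \emph{rational} if $R,B_0,B_1\in\C(t)$.
\end{defn}

Let $w$ be the ratio of two independent solutions of an equation on a compact Riemann surface. We call $w$, taken up to M\"obius transformations, the \emph{projective equation}. It is determined by its Schwarzian derivative. Its \emph{singular points} are those at which $w$ is not meromorphic and locally injective. Under a pullback, the exponent difference at a point is multiplied by the ramification index.

Continuation of $w$ gives the \emph{monodromy} $\rho$, a representation in $PGL_2(\C)$ taken up to conjugacy. Its \emph{singular points} are those with nontrivial local monodromy. We call $\rho$ \emph{dense} if its image is Zariski dense. This is so iff the equation has no nonzero Liouvillian solution; otherwise we call the equation \emph{Liouvillian}. The \emph{Galois conjugates} of $\rho$ are the representations $\rho^\tau=\tau\circ\rho$ with $\tau\in\Aut(\C)$.

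A reduction with a given $R$ exists iff the projective equation is the pullback by $R$ of a hypergeometric one. An extended reduction with $R,B_0,B_1$ meromorphic on a given cover of the $t$-sphere exists iff the two monodromies agree on that cover. Indeed, if they agree, write a suitable fundamental vector of solutions as a combination of the vectors $(y_1,y_2)\circ R$ and $(y_1',y_2')\circ R$. The ratio of the two coefficients is single-valued and of moderate growth, hence meromorphic. The converse is clear. To treat both problems at once, we use the word \emph{structure} for either a projective equation or a dense representation.

We need some classical facts about $(\mathfrak h)$. Let $\theta=(\theta_0,\theta_1,\theta_\infty)$ be its exponent differences. Its monodromy lifts to matrices $M_0,M_1,M_\infty\in SL_2(\C)$ with product $1$ and traces $-2\cos\pi\theta_i$, and an irreducible triple is determined by its traces. If the monodromy is dense, it is neither reducible nor dihedral, so
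\begin{equation}\label{eq:dense}
\theta_0\pm\theta_1\pm\theta_\infty\notin1+2\Z,\qquad\text{and at most one $\theta_i$ lies in $\tfrac12+\Z$.}
\end{equation}
It is then unaffected by changing signs of the $\theta_i$, and by adding to $\theta$ a vector of the lattice
\[
L=\{v\in\Z^3: v_0+v_1+v_\infty\text{ is even}\}.
\]
Every structure on a sphere with at most three singular points comes from an equation $(\mathfrak h)$, in a suitable coordinate.

\begin{lem}\label{lem:count}
Let $\varphi:\CP\to Y$ have degree $n\ge1$. Suppose a structure on $Y$ has $r$ singular points, and its pullback has $s$. Then $Y$ is a sphere and $(r-4)n\le s-4$. So $s\le3$ implies $r\le3$, and $s=4$ implies $r\le4$. If $r=s=4$, then $\varphi$ branches only over the singular points, and each point above these is either simple and singular, or double and nonsingular.
\end{lem}

\begin{proof}
By the Hurwitz formula, $Y$ is a sphere and at least $(r-2)n+2$ points lie above the singular points. Those that are simple are singular, so there are at most $s+(rn-s)/2$ points in all. This gives the inequality. If $r=s=4$, both estimates are equalities, which is the last assertion.
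\end{proof}

\subsection{Fuchsian Groups}

For a lattice $\Gamma\subset PSL_2(\R)$, let $X(\Gamma)$ be the quotient $\Gamma\backslash\HH$ with its cusps added. The multivalued inverse $w$ of the quotient map is the \emph{uniformizing equation} of $\Gamma$. This equation and its monodromy are the \emph{uniformizing structures}. Their singular points are the elliptic points and cusps, and the exponent difference at a point of order $e\le\infty$ is $1/e$. If $X(\Gamma)$ is a sphere with three or four such points, $\Gamma$ is a \emph{triangle} or \emph{quadrilateral} group, and the list of orders is its \emph{signature}. Conjugacy classes of quadrilateral groups correspond bijectively to their uniformizing equations, which are Heun equations.

\begin{defn}
A quadrilateral group is \emph{exceptional} if it is commensurable with an arithmetic triangle group, but is contained in no triangle group. A Heun equation is \emph{exceptional} if its projective equation uniformizes an exceptional group.
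\end{defn}

\subsection{Automorphisms}

Fix an algebraic closure $K$ of $\C(t)$. A \emph{function field} is a finitely generated extension $F\ne\C$ of $\C$ inside $K$, and $X_F$ is its compact Riemann surface. Structures on $X_F$ and $X_{F'}$ are \emph{equivalent} if their pullbacks agree on $X_{F''}$ for some function field $F''\supset F,F'$. Each $\sigma\in\Aut(K/\C)$ gives an isomorphism $X_F\cong X_{\sigma F}$, which carries a structure $E$ on $X_F$ to a structure $\sigma E$. Put
\[
G(E)=\{\sigma\in\Aut(K/\C):\sigma E\text{ is equivalent to }E\}.
\]
This group contains $\Gal(K/F)$ and depends only on the equivalence class of $E$. Note that $G(\rho^\tau)=G(\rho)$.

\begin{lem}\label{lem:descent}
If $F_0$ is a function field with $\Gal(K/F_0)\subset G(E)$, then $E$ is equivalent to a unique structure on $X_{F_0}$.
\end{lem}

\begin{proof}
For a projective equation, the Schwarzian derivative $\{w,x\}$ with respect to a nonconstant $x\in F_0$ is Galois invariant, so it lies in $F_0$.

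A dense representation $\rho$ may be assumed to live on a Galois cover of $X_{F_0}$. After finitely many points are removed, it is a representation of a normal subgroup $\Pi'$ of finite index in the fundamental group $\Pi$ of the base. The image of any subgroup of finite index is dense, and so has trivial centralizer. It follows that two dense representations which agree on such a subgroup are equal. This proves uniqueness. It also shows that for each $g\in\Pi$ there is a unique $M_g\in PGL_2(\C)$ with $\rho(ghg^{-1})=M_g\rho(h)M_g^{-1}$ for all $h\in\Pi'$. Then $g\mapsto M_g$ extends $\rho$ to $\Pi$.
\end{proof}

We say that $E$ \emph{has a core} if the fixed field $F_0$ of $G(E)$ is larger than $\C$. In this case $F_0$ is a function field, contained in every function field over which a structure equivalent to $E$ is defined. The group $G(E)$ is open, hence closed, in $\Gal(K/F_0)$. So the two groups are equal, and $E$ descends to $X_{F_0}$.

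\begin{lem}\label{lem:stable}
{\rm(1)} Suppose $G(E)$ maps some function field onto itself. Then either $E$ has a core, or $E$ is a projective equation equivalent to one with $w$ equal to $x^\theta$, $\log x$, $\int\omega$ or $\exp\int\omega$. Here $x\in K$, and $\omega$ is a holomorphic differential on a curve of genus one.

{\rm(2)} The hypothesis of {\rm(1)} holds if $G(E)$ preserves up to sign a nonzero differential which is defined on a curve of genus zero and has only simple poles.
\end{lem}

\begin{proof}
(1) Let $F_1$ be the stable field. The group $G(E)\cap\Gal(K/F_1)$ is open in $\Gal(K/F_1)$ and normal in $G(E)$. So its fixed field $F_2$ is a stable function field, and $E$ descends to $X_{F_2}$. By uniqueness of the descent, $G(E)$ acts on $X_{F_2}$ preserving the singular set. If it acts through a finite group, there is a core. Otherwise $X_{F_2}$ is a sphere with at most two singular points, or a torus with none. Then the monodromy is abelian, and the projective equations of this kind are those listed.

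(2) The differential can be written as $\sum r_j\,dx_j/x_j$, with the $x_j$ nonconstant and the $r_j\in\C$ linearly independent over $\Q$. For $\sigma\in G(E)$, a comparison of residues on a common cover shows that $\sigma x_1$ and $x_1^{\pm1}$ have the same divisor. So $\C(x_1)$ is stable.
\end{proof}

\section{Algebraic Heun-to-Hypergeometric Reductions}\label{sec:main}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\rm(1)] A Heun equation that has a reduction to the hypergeometric equation either has a rational reduction or is exceptional.
\item[\rm(2)] An exceptional Heun equation has no rational reduction, even an extended one. It has a reduction with $R\in\C\bigl(t,\sqrt{P(t)}\bigr)$, where the polynomial $P$ divides $t(t-1)(t-d)$.
\item[\rm(3)] There are exactly $111$ exceptional Heun equations. Their groups are the $44$ maximal groups of Table \ref{tab:main}, and $67$ subgroups of index $2$ or $4$ in these.
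\item[\rm(4)] A non-Liouvillian Heun equation has an extended reduction, but no rational extended reduction, if and only if its monodromy is a Galois conjugate of that of an exceptional equation with the same $d$. In this case $R,B_0,B_1$ can be chosen in a field as in {\rm(2)}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{llclc}
$\Delta$&$S$&$i$&$\Gamma_S$&$j$\\\hline
$(2,3,\infty)$&$5$&1&$(2,2,2,\infty)$&3\\
&$2,3$&1&$(2,2,2,\infty)$&2\\
&$7$&1&$(2,2,3,\infty)$&1\\
&$2,5$&1&$(2,2,4,\infty)$&1\\
$(2,4,6)$&$5$&1&$(2,2,2,4)$&3\\
&$7$&1&$(2,2,2,6)$&3\\
&$13$&1&$(2,2,4,6)$&1\\
$(2,3,8)$&$7$&2&$(2,2,2,3)$&3\\
&$17$&2&$(2,2,2,8)$&3\\
&$25$&1&$(2,2,3,8)$&1\\
$(2,3,12)$&$3$&1&$(2,2,2,3)$&3\\
&$13$&2&$(2,2,3,12)$&1\\
$(2,4,12)$&$2$&1&$(2,2,2,4)$&3\\
$(2,4,5)$&$9$&1&$(2,2,2,4)$&3\\
&$11$&2&$(2,2,2,5)$&3
\end{tabular}\qquad
\begin{tabular}[t]{llclc}
$\Delta$&$S$&$i$&$\Gamma_S$&$j$\\\hline
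$(2,5,6)$&$4$&1&$(2,2,2,6)$&3\\
&$5$&1&$(2,2,2,10)$&5\\
$(2,3,10)$&$4$&1&$(2,2,2,3)$&3\\
&$9$&1&$(2,2,2,6)$&5\\
&$11$&2&$(2,2,2,10)$&3\\
$(3,4,6)$&$3$&1&$(2,2,3,6)$&1\\
$(2,3,7)$&$13$&3&$(2,2,2,3)$&3\\
&$27$&1&$(2,2,2,6)$&5\\
&$29$&3&$(2,2,2,7)$&3\\
&$43$&3&$(2,2,3,7)$&1\\
&$7,8$&1&$(2,2,2,14)$&3\\
$(2,3,9)$&$8$&1&$(2,2,2,4)$&5\\
&$19$&3&$(2,2,3,9)$&1\\
$(2,5,20)$&$5$&1&$(2,2,5,20)$&1\\
$(2,3,24)$&$9$&1&$(2,2,3,24)$&1\\
$(2,3,11)$&$11$&1&$(2,2,2,22)$&5
\end{tabular}
\caption{The maximal exceptional groups $\Gamma_S$ commensurable with each triangle group $\Delta$. A set $S$ of primes is given by its norms. There are $i$ sets with these norms, and each $\Gamma_S$ contains $j$ exceptional groups, including itself. One has $\sum i=44$ and $\sum ij=111$.}
\label{tab:main}
\end{table}

\begin{rem}
The group $\Gamma_S$, defined in \S\,\ref{sec:groups}, is the analogue for $\Delta$ of the Atkin--Lehner extension $\Gamma_0(M)^+$ of $\Gamma_0(M)$. Only the groups of signature $(2,2,2,e)$ have proper exceptional subgroups. When $j=2,3,5$, there are respectively one, two and three of signature $(2,2,e,e)$. When $j=5$, there is also one of signature $(e,e,e,e)$. The exponent differences of an exceptional equation are the reciprocals of the entries of its signature. The group also determines $d$ and $q$, but we do not tabulate them.
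\end{rem}

\begin{exmp}
The group $\Gamma_0(7)^+$ gives the exceptional equation with $d=-27$, $q=-2$ and $(\alpha,\beta,\gamma,\delta)=(\frac13,\frac23,1,\frac12)$. Put $f=1+13s+49s^2$ and $g=1+245s+2401s^2$, and let $s$ be the root of $tf=27s$ that vanishes at $t=0$. In the notation of \cite{Maier} for the local Heun function,
\[
\Hl\bigl(-27,-2;\tfrac13,\tfrac23,1,\tfrac12;t\bigr)=(f/g)^{1/4}\,{}_2F_1\Bigl(\tfrac1{12},\tfrac5{12};1;\frac{1728\,s}{fg^3}\Bigr).
\]
This restates known relations among modular forms of level $7$ (cf.\ \cite{Cooper}). The function $s$ involves $\sqrt{(1-t)(27+t)}$. By the theorem, no other choice of hypergeometric equation or prefactor makes the argument rational.
\end{exmp}

The proof begins with a condition under which every symmetry of the monodromy of $(\mathfrak h)$ is a symmetry of its projective equation.

\begin{defn}
The equation $(\mathfrak h)$ is \emph{tight} if there is a $\Q$-linear map $\lambda:\C\to\R$ with $\lambda(1)=1$ and $|\lambda\theta_0|+|\lambda\theta_1|+|\lambda\theta_\infty|<1$.
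\end{defn}

The next lemma is a variant of Poincar\'e's theorem that a projective structure on a given compact Riemann surface is determined by its monodromy. The sum over exponent differences in its proof is that of \cite[Lemma 1.5]{BD}.

\begin{lem}\label{lem:tight}
If $(\mathfrak h)$ is tight, with projective equation $E$ and dense monodromy $\rho$, then $G(E)=G(\rho)$.
\end{lem}

\begin{proof}
Clearly $G(E)\subset G(\rho)$. Let $\sigma\in G(\rho)$. On a curve $X$ of genus $g$, the equations $E$ and $\sigma E$ pull back to functions $w_1,w_2$, which we may normalize to have identical monodromy. Suppose $w_1\ne w_2$. Then
\[
\Phi=\frac{dw_1\,dw_2}{(w_1-w_2)^2}
\]
is a nonzero single-valued meromorphic quadratic differential on $X$. Let $\zeta$ be a local coordinate at $x\in X$, and let $a_j=a_j(x)$ be the exponent difference of $w_j$ there. Apply a common M\"obius transformation to $w_1,w_2$, which does not change $\Phi$. With suitable signs for the $a_j$, there are three cases.
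\begin{enumerate}
\item[(a)] The local monodromy is trivial, and $w_j$ is finite at $x$ with multiplicity $a_j$. Then $\ord_x\Phi\le a_1+a_2-2$.
\item[(b)] It is nontrivial and diagonal, and $w_j$ is $\zeta^{a_j}$ times a unit, where $a_1-a_2\in\Z$. Then $\ord_x\Phi\le|a_1-a_2|-2$.
\item[(c)] It is parabolic, and $w_j-\log\zeta$ is meromorphic with a pole of order $a_j\ge0$. Then $\ord_x\Phi\le-(a_1+1)-(a_2+1)+2\max(a_1,a_2)=|a_1-a_2|-2$.
\end{enumerate}
In each case $\ord_x\Phi+2$ is bounded by an \emph{integer} of the form $\pm a_1\pm a_2$. Since $\lambda$ fixes the integers,
\[
\ord_x\Phi\le(|\lambda a_1|-1)+(|\lambda a_2|-1).
\]
Let $n_1,n_2$ be the degrees of $z,\sigma z$ on $X$, and put $\eta=1-\sum|\lambda\theta_i|>0$. The Hurwitz formula gives $\sum_x(|\lambda a_j(x)|-1)=2g-2-n_j\eta$. Hence
\[
4g-4=\sum_x\ord_x\Phi\le4g-4-(n_1+n_2)\eta,
\]
which is impossible. So $w_1=w_2$, and $\sigma\in G(E)$.
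\end{proof}

\begin{lem}\label{lem:irrational}
If $(\mathfrak h)$ has dense monodromy $\rho$ and $\theta\notin\Q^3$, then infinitely many distinct tight projective equations have monodromy $\rho$.
\end{lem}

\begin{proof}
Choose a $\Q$-linear $\lambda_0:\C\to\R$ with $\lambda_0(1)=1$ which is injective on the $\Q$-span of $1,\theta_0,\theta_1,\theta_\infty$. The point $x=\lambda_0\theta\in\R^3$ then satisfies \eqref{eq:dense}. Choose also a $\Q$-linear $\mu:\C\to\Q$ with $\mu(1)=0$ and $m=\mu\theta\ne0$. After permuting coordinates and rescaling $\mu$, we have $m=(1,m',m'')$ with $|m'|,|m''|\le1$. Parametrize the line $x+\R m$ as $(s,\xi(s),\eta(s))$.

We claim that this line passes at $\ell^1$-distance less than $1$ from a point of $L$. Suppose not. In a plane $s=n\in\Z$, the points at distance at least $1$ from $L$ are those where $n+\xi+\eta$ or $n+\xi-\eta$ is an odd integer. So $\Z$ is the union of the two sets
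\[
Z_\pm=\{n\in\Z:n+\xi(n)\pm\eta(n)\in1+2\Z\}.
\]
Each is empty or a coset of a subgroup of $\Z$. Hence one of them is $\Z$, or they are the two cosets of $2\Z$.

If $Z_\pm=\Z$, the slope $1+m'\pm m''$ is even, so $\varepsilon=m'\pm m''$ is $1$ or $-1$. Then $\xi\pm\eta-\varepsilon s$ is constant on the line, and it is odd at $s=0$. This contradicts \eqref{eq:dense} for $x$.

If the sets are the two cosets of $2\Z$, both slopes are odd. So either $m'=m''=0$ or $|m'|=|m''|=1$. Moreover, one of $\xi(0)\pm\eta(0)$ is odd and the other even, so $\xi(0),\eta(0)\in\frac12+\Z$. The case $m'=m''=0$ now contradicts \eqref{eq:dense}. In the other case $\xi(\frac12),\eta(\frac12)$ are integers, and the point with $s=\frac12$ is at distance $\frac12$ from $L$. The claim is proved.

Thus $\sum|\lambda\theta_i+v_i|<1$ for some $v\in L$ and $\lambda\in\lambda_0+\R\mu$. For each integer $n$ with $nm\in L$, the equation with exponent differences $\theta+v+nm$ has monodromy $\rho$, and the map $\lambda-n\mu$ shows that it is tight.
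\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $(\mathfrak h)$ have dense monodromy $\rho$, and let $E$ be either its projective equation or $\rho$. Suppose $E$ has no core. Then $E$ is a rational pullback of the uniformizing structure of an arithmetic triangle group, up to Galois conjugation if $E=\rho$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:one}
\text{$G(E)$ preserves at most one hypergeometric projective equation on the $z$-sphere.}
\end{equation}
If it preserved two, it would fix the difference of their Schwarzian derivatives. This is a nonzero quadratic differential $p(z)\,dz^2/z^2(z-1)^2$, where $p$ is a polynomial of degree at most $2$. Its square root lives on a curve of genus zero and has only simple poles. Since $\rho$ is dense, Lemma \ref{lem:stable} would give a core.

By Lemma \ref{lem:tight}, the group $G(E)\subset G(\rho)$ preserves every tight equation whose monodromy is a Galois conjugate of $\rho$. So \eqref{eq:one} and Lemma \ref{lem:irrational} show that $\theta\in\Q^3$. The traces of the $M_i$, and hence of all elements of the group they generate, are therefore totally real algebraic integers.

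We now argue as in Takeuchi's arithmeticity criterion \cite{Tak1}. Each $\rho^\tau$ is a dense hypergeometric monodromy with rational exponent differences $\theta^\tau$. By subtracting a nearest point of $L$ and changing signs, we may assume that $\theta_i^\tau\ge0$ and $\theta_i^\tau+\theta_j^\tau\le1$ for $i\ne j$. By \eqref{eq:dense}, $\sum\theta^\tau_i\ne1$. If the sum is less than $1$, the equation is tight, and its Schwarz map sends a half-plane onto a hyperbolic triangle with angles $\pi\theta^\tau_i$. If the sum exceeds $1$, the triangle is spherical, and $\rho^\tau$ is unitary.

Let $\Gamma$ be the image of $\rho$, and $\Gamma^{(2)}$ the subgroup of finite index generated by squares. The squares of the traces of $\Gamma$ generate a totally real field $k$. Lifted to $SL_2(\C)$, the group $\Gamma^{(2)}$ lies in the norm-one group of an order in a quaternion algebra over $k$, which it spans \cite[Chapters 3 and 8]{MR}. This algebra is split at the real place $\tau|_k$ iff $\rho^\tau$ is not unitary. Some real place is split, since $\Gamma$ is infinite. Two split places would give two tight equations with different monodromies, contrary to \eqref{eq:one}. So exactly one real place $\tau|_k$ is split.

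Let $E_0$ be the tight equation with monodromy $\rho^\tau$. Its Schwarz map takes values in $\HH$. Its monodromy group $\Gamma^\tau$ is discrete, because a subgroup of finite index lies in an arithmetic Fuchsian group. The Schwarz map therefore induces a nonconstant holomorphic map from $\CP$ to $\Gamma^\tau\backslash\HH$ with its cusps added. The target must be compact, so $\Gamma^\tau$ is an arithmetic lattice, and $E_0$ is the pullback of its uniformizing equation. By Lemma \ref{lem:count}, $\Gamma^\tau$ is a triangle group. This settles the case $E=\rho$. If $E$ is the projective equation, then $E=E_0$ by \eqref{eq:one}.
\end{proof}

\begin{lem}\label{lem:lattice}
Let a structure $E$ on $X_F$ be equivalent to a uniformizing structure of a triangle group $\Delta$. Then its monodromy group $\Gamma$, suitably conjugated, is a lattice commensurable with $\Delta$, and $E$ is the pullback of the uniformizing structure by a holomorphic map $X_F\to X(\Gamma)$.
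\end{lem}

\begin{proof}
Let $E$ be a projective equation. Every branch of $w$ is a branch of its pullback to a common cover, and so may be taken to have values in $\HH$. The groups $\Gamma$ and $\Delta$ share a subgroup of finite index. Hence $\Gamma$ preserves the limit set $\R\cup\{\infty\}$. Since it permutes the branches of $w$, it preserves $\HH$. The function $w$ induces the required map.

Let $E$ be a representation. The uniformizing equation of $\Delta$ is tight, so by Lemma \ref{lem:tight} it is preserved by $G(E)\supset\Gal(K/F)$. By Lemma \ref{lem:descent} it descends to $X_F$, and its monodromy there is $E$. So the first case applies.
\end{proof}

\begin{prop}\label{prop:descent}
Let $E$ be the projective equation of an equation on the $t$-sphere which has a reduction, but no rational one. Then its monodromy group $\Gamma$ is a lattice commensurable with an arithmetic triangle group, and $E$ is the pullback of the uniformizing structure by a map $\varphi:\CP\to X(\Gamma)$.

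The same conclusion holds, after a Galois conjugation, for the monodromy $E$ of a non-Liouvillian equation which has an extended reduction, but no rational one.
\end{prop}

\begin{proof}
Put $z=R(t)\in K$. Then $E$ is equivalent to a hypergeometric structure on the $z$-sphere. Suppose it has a core. It then descends to a function field $F_0\subset\C(t)\cap\C(z)$. By Lemma \ref{lem:count}, applied to the $z$-sphere, $X_{F_0}$ is a sphere with at most three singular points. So the descended structure is hypergeometric, and the inclusion $F_0\subset\C(t)$ gives a rational reduction of the kind in question. Hence there is no core.

Proposition \ref{prop:liouville} below now shows that the equation is not Liouvillian. The conclusion follows from Proposition \ref{prop:dichotomy} and Lemma \ref{lem:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:descent} to a Heun equation, with either meaning of $E$. If $\Gamma$ were a triangle group, $\varphi$ would give a rational reduction. So by Lemma \ref{lem:count}, $\Gamma$ is a quadrilateral group, and we are in the case $r=s=4$. The nonsingular double points of $\varphi$ lie over elliptic points of order $2$. Thus $\varphi$ is a covering of orbifolds $X(\Gamma')\to X(\Gamma)$, where $\Gamma'\subset\Gamma$ has index $\deg\varphi$. The monodromy group of the pullback is $\Gamma'$, but by definition it is $\Gamma$. So $\deg\varphi=1$. Finally, $\Gamma$ lies in no triangle group, since that too would give a rational reduction. Hence $\Gamma$ is exceptional. This proves (1) and the `only if' half of (4).

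Conversely, let $\Gamma$ be exceptional. Suppose its uniformizing monodromy were a rational pullback of a hypergeometric one. By Lemmas \ref{lem:lattice} and \ref{lem:count}, the image of the latter would be a triangle group containing $\Gamma$. So there is no rational reduction, extended or not. On the other hand, by Proposition \ref{prop:enumeration} below, a subgroup $\Gamma'$ of index $2$ in $\Gamma$ lies in a triangle group $\Delta'$. The double cover $X(\Gamma')\to X(\Gamma)$ branches only over singular points, and the map $R:X(\Gamma')\to X(\Delta')$ gives a reduction. This proves (2).

Galois conjugation commutes with pullback and preserves the class of dense hypergeometric monodromies, so the rest of (4) follows. Part (3) is contained in Proposition \ref{prop:enumeration}.
\end{proof}

\section{The Exceptional Groups}\label{sec:groups}

\begin{prop}\label{prop:enumeration}
There are $111$ conjugacy classes of exceptional groups, distributed as in Table \ref{tab:main}. Each exceptional group has a subgroup of index $2$ that lies in a triangle group.
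\end{prop}

Many of these groups have appeared individually, for instance in \cite{Elkies}. The arithmetic groups of signature $(2,2,2,e)$ were determined in \cite{Tak3,MRos,ANR}. We do not use those lists.

\subsection{The Maximal Groups}

Takeuchi \cite{Tak1,Tak2} showed that the arithmetic triangle groups fall into $19$ commensurability classes. Each class belongs to a quaternion algebra $\A$ over a totally real field $k$ of class number one, split at exactly one real place. Let $\D$ be the product of the finite primes at which $\A$ ramifies, and let $\A^+$ be the group of elements of totally positive reduced norm. In each class, the normalizer in $\A^+/k^\times$ of a maximal order is the triangle group $\Delta$ shown in Table \ref{tab:classes}. Every lattice commensurable with $\Delta$ lies in $\A^+/k^\times$ \cite{Borel}.

From now on, `prime' means a prime of $k$ not dividing $\D$. A prime is \emph{special} if it divides a finite entry of the signature of $\Delta$, and \emph{generic} otherwise.

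\begin{table}[ht]
\centering\small
\begin{tabular}[t]{lllll}
&$\Delta$&$k$&$\D$&special\\\hline
I&$(2,3,\infty)$&$\Q$&--&$2,3$\\
II&$(2,4,6)$&$\Q$&$2,3$&--\\
III&$(2,3,8)$&$\Q(\sqrt2)$&$2$&$9$\\
IV&$(2,3,12)$&$\Q(\sqrt3)$&$2$&$3$\\
V&$(2,4,12)$&$\Q(\sqrt3)$&$3$&$2$\\
VI&$(2,4,5)$&$\Q(\sqrt5)$&$4$&$5$\\
VII&$(2,5,6)$&$\Q(\sqrt5)$&$9$&$4,5$\\
VIII&$(2,3,10)$&$\Q(\sqrt5)$&$5$&$4,9$\\
IX&$(3,4,6)$&$\Q(\sqrt6)$&$2$&$3$\\
X&$(2,3,7)$&$k_7$&--&$7,8,27$
\end{tabular}\quad
\begin{tabular}[t]{lllll}
&$\Delta$&$k$&$\D$&special\\\hline
XI&$(2,3,9)$&$k_9$&--&$3,8$\\
XII&$(2,4,18)$&$k_9$&$3,8$&--\\
XIII&$(2,3,16)$&$k_{16}$&$2$&$81$\\
XIV&$(2,5,20)$&$k_{20}$&$4$&$5$\\
XV&$(2,3,24)$&$k_{24}$&$2$&$9$\\
XVI&$(2,5,30)$&$k_{15}$&$9$&$5,16$\\
XVII&$(2,3,30)$&$k_{15}$&$5$&$9,16$\\
XVIII&$(2,5,8)$&$k_5k_8$&$4$&$25$\\
XIX&$(2,3,11)$&$k_{11}$&--&$11,32,243$
\end{tabular}
\caption{Takeuchi's classes. Here $k_n=\Q(\cos2\pi/n)$, and prime ideals are given by their norms.}
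\label{tab:classes}
\end{table}

We recall Borel's description of the maximal lattices \cite{Borel}, which takes a simple form in these classes. For each prime $\p$, the group $\A^+/k^\times$ acts on the tree $T_\p$ of $PGL_2(k_\p)$, whose vertices have valency $N\p+1$. The group $\Delta$ is the simultaneous stabilizer of a base vertex in each tree. An element is \emph{odd} or \emph{even at $\p$} according to the parity of the valuation of its reduced norm. The odd elements interchange the two classes of vertices of $T_\p$. We use two standard theorems \cite[Chapter 7]{MR}: every totally positive element of $k$ is a reduced norm, and the norm-one group of $\A$ satisfies strong approximation.

For every $\p$ there is an element which is odd at $\p$ and at no other prime. Since $k$ has class number one, it suffices to check that the group $U$ of units away from $\D$ realizes all signs at the real places. This is clear in classes I and V, from the elements $-1$ and $\sqrt3$. In the other classes, let $r$ be the number of prime factors of $\D$, and $U^+$ the group of totally positive elements of $U$. By the two theorems, the reduced norm maps $\Delta$ onto $U^+/U^2$. The signature shows that the largest elementary abelian $2$-quotient of $\Delta$ has order $2^r$. As $|U/U^2|=2^{[k:\Q]+r}$, we get $|U/U^+|\ge2^{[k:\Q]}$, as required.

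Let $S$ be a finite set of primes. Consider the configurations consisting of an edge of $T_\p$ for each $\p\in S$ and a vertex for each $\p\notin S$, almost all of the latter being base vertices. By the preceding paragraph and strong approximation, $\A^+$ is transitive on them. Fix an edge at each base vertex, and let $\Gamma_S$ be the stabilizer of the resulting configuration. Thus $\Gamma_\emptyset=\Delta$.

Let $\p\notin S$. By strong approximation, $\Gamma_S$ acts on the edges at the base vertex of $T_\p$ as a subgroup of $PGL_2(\F_\p)$, containing $PSL_2(\F_\p)$, acts on the projective line. So the group
\begin{equation}\label{eq:gamma0}
\Gamma^0=\Gamma_S\cap\Gamma_{S\cup\{\p\}}
\end{equation}
has index $N\p+1$ in $\Gamma_S$. It has index $2$ in $\Gamma_{S\cup\{\p\}}$, where it consists of the elements even at $\p$. Writing $\vol$ for the hyperbolic area of the quotient divided by $2\pi$, we obtain
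\begin{equation}\label{eq:vol}
\vol\Gamma_S=\vol\Delta\cdot\prod_{\p\in S}\frac{N\p+1}2.
\end{equation}

For a lattice $\Gamma$ commensurable with $\Delta$, let $S(\Gamma)$ be the set of primes at which some element of $\Gamma$ is odd. Having a finite orbit on $T_\p$, the group stabilizes an edge if $\p\in S(\Gamma)$, and fixes a vertex otherwise. Being finitely generated, it fixes almost all base vertices. Hence $\Gamma$ is conjugate to a subgroup of $\Gamma_{S(\Gamma)}$. Since $S(\Gamma_S)=S$ and \eqref{eq:vol} increases with $S$, the $\Gamma_S$ are pairwise nonconjugate and are precisely the maximal lattices, up to conjugacy.

\subsection{Their Signatures}

If $X(\Gamma)$ has genus $g$, and $n$ singular points of orders $e_1,\dots,e_n$, put
\begin{equation}\label{eq:nu}
\nu(\Gamma)=4g+n=2\vol\Gamma+4-\sum_i(1-2/e_i).
\end{equation}
Always $\nu\ge3$. The triangle groups are those with $\nu=3$, and the quadrilateral groups those with $\nu=4$. Points of order $2$ do not contribute to the last sum, so only the orders greater than $2$ need to be found.

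We pass from $\Gamma_S$ to $\Gamma_{S\cup\{\p\}}$ through the group \eqref{eq:gamma0}. Let $N=N\p$, a power of the rational prime $\ell$. Cusps occur only in class I, where $\Gamma_S=\Gamma_0(M)^+$ with $M$ squarefree, which has exactly one. For elliptic points there are two rules.

\medskip\noindent
\emph{Rule 1.} Take a point of $X(\Gamma_S)$ of order $e=\ell^am$, with $\ell\nmid m$. The points of $X(\Gamma^0)$ above it correspond to the cycles of its generator on the projective line over $\F_\p$, and a cycle of length $l$ gives a point of order $e/l$. Elements of $PGL_2(\F_\p)$ have order $\ell$ or order prime to $\ell$, and the kernel of reduction is a pro-$\ell$ group. So if $m>1$, the generator acts with order $m$, and all its nontrivial cycles have length $m$. If $m>2$, it has two fixed points when $N\equiv1\pmod m$, and none otherwise. If $m=1$ and $\Gamma_S$ is a triangle group, it acts nontrivially, since the image of $\Gamma_S$ is not cyclic. It then has one fixed point and $N/\ell$ cycles of length $\ell$.

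\medskip\noindent
\emph{Rule 2.} The involution of $X(\Gamma^0)$ over $X(\Gamma_{S\cup\{\p\}})$ preserves orders. A fixed point of order $e$ gives a point of order $2e$, whose generator is odd at $\p$. A rotation through $2\pi/n$ with $n>2$ generates a copy of $k(\zeta_n)$ in $\A$, and has $\tr^2/\nrd=2+2\cos(2\pi/n)$. So
\begin{equation}\label{eq:odd}
\text{it is odd at $\p$ iff $v_\p\bigl(2+2\cos(2\pi/n)\bigr)$ is odd.}
\end{equation}
This requires $n=2\ell^b$ with $b\ge1$. Thus a fixed elliptic point has order a power of $\ell$. On the other hand, a point which is the only one of its order must be fixed.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}[t]{lllll}
&$S$&vol&$\Gamma^0$&$\Gamma_S$\\\hline
I&$2$&$1/4$&$2,\infty,\infty$&$(2,4,\infty)$\\
&$3$&$1/3$&$3,\infty,\infty$&$(2,6,\infty)$\\
&$2,3$&$1/2$&$\infty,\infty$&$(2,2,2,\infty)$\\
III&$9$&$5/24$&$3,8,8$&$(2,6,8)$\\
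IV&$3$&$1/6$&$3,3$&$(2,2,2,3)$\\
V&$2$&$1/4$&$4,4$&$(2,2,2,4)$\\
VI&$5$&$3/20$&$4,4,5$&$(2,4,10)$\\
VII&$4$&$1/3$&$6,6$&$(2,2,2,6)$\\
&$5$&$2/5$&$5$&$(2,2,2,10)$\\
&$4,5$&$1$&--&$\nu=6$\\
VIII&$4$&$1/6$&$3,3$&$(2,2,2,3)$\\
&$9$&$1/3$&$3$&$(2,2,2,6)$\\
&$9,4$&$5/6$&$6,6$&$\nu=5$\\
IX&$3$&$1/2$&$3,3,6,6$&$(2,2,3,6)$\\
X&$7$&$2/21$&$3,3,7$&$(2,3,14)$
\end{tabular}\quad
\begin{tabular}[t]{lllll}
&$S$&vol&$\Gamma^0$&$\Gamma_S$\\\hline
X&$8$&$3/28$&$2,7,7$&$(2,4,7)$\\
&$27$&$1/3$&$3$&$(2,2,2,6)$\\
&$8,7$&$3/7$&$7$&$(2,2,2,14)$\\
&$7,27$&$4/3$&$3$&$\nu=6$\\
&$8,27$&$3/2$&--&$\nu=7$\\
XI&$3$&$1/9$&$3,3,9$&$(2,3,18)$\\
&$8$&$1/4$&$2$&$(2,2,2,4)$\\
&$8,3$&$1/2$&--&$\nu=5$\\
XIV&$5$&$3/4$&$5,5,20,20$&$(2,2,5,20)$\\
XV&$9$&$5/8$&$3,3,24,24$&$(2,2,3,24)$\\
XVI&$5$&$4/5$&$5,5$&$\nu=5$\\
XVII&$9$&$2/3$&$3,3$&$\nu=5$\\
&$16$&$17/15$&$3,3,30,30$&$\nu=5$\\
XIX&$11$&$5/11$&$11$&$(2,2,2,22)$\\
&$32$&$5/4$&$2$&$\nu=6$
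\end{tabular}
\caption{Sets of special primes. The prime listed last is adjoined last. The column $\Gamma^0$ gives the orders greater than $2$, and also the order $2$ in the four cases where it is doubled.}
\label{tab:special}
\end{table}

\medskip\noindent
\emph{Special primes.} A triangle or quadrilateral group has volume at most $2$. Table \ref{tab:special} lists all nonempty sets of special primes for which \eqref{eq:vol} is at most $2$. The column $\Gamma^0$ is computed by Rule 1. The case $m=2$, $a>0$ arises only for the generator of order $6$ in class IX. There the other two generators act on four points as a $3$-cycle and a $4$-cycle, so this one is a transposition.

The last column follows from Rule 2 and \eqref{eq:nu}. An order listed once belongs to a unique point, and is doubled. An order listed twice belongs to two points that are interchanged. This is automatic unless the order is a power of $\ell$, which happens in the following rows.
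\begin{itemize}
\item In classes IV, IX, XIV, XV, XVI, and in class XVII with $N=9$, the valuation in \eqref{eq:odd} is $2$.
\item In class V there is no element of order $8$, since $\sqrt2\notin k$.
\item In class XI with $N=3$, orders $6,6,18$ would force the volume to exceed $1/9$.
\end{itemize}
A point of order $2$ can be fixed only if $\ell=2$. In classes I, X, XI, XIX there is then exactly one such point, as shown. In class V we have $v_\p(2)=2$. In classes VII, VIII, XVII the prime $\D$ splits in $k(\zeta_4)$, so this field does not embed in $\A$. Hence no other point of order $2$ is doubled.

\medskip\noindent
\emph{Generic primes.} Let $\p\notin S$ be generic. The square of every element of $\Gamma_S$ lies in $\Delta$, and $\ell$ is odd, so $\ell$ divides no order of $\Gamma_S$. By the two rules, adjoining $\p$ keeps each finite order $e>2$ with $N\equiv1\pmod e$, deletes the other finite orders $e>2$, and creates none. Therefore
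\begin{equation}\label{eq:step}
\nu(\Gamma_{S\cup\{\p\}})-\nu(\Gamma_S)=(N-1)\vol\Gamma_S+\sum_{e\text{ deleted}}(1-2/e)>0.
\end{equation}
In particular, the maximal groups that are triangle groups are the $19$ groups $\Delta$ and the seven in Table \ref{tab:special}. Also, $\Gamma_{S\cup\{\p\}}$ is a quadrilateral group iff $\Gamma_S$ is one of these $26$ and the right side of \eqref{eq:step} equals $1$.

For the signature $(3,4,6)$, of volume $\frac14$, this is impossible. A generic prime has $N\ge5$, and if $N=5$ the order $3$ is deleted. The other $25$ signatures contain the entry $2$. Deleting both remaining entries would make the right side exceed $1$. So a necessary condition is
\[
N=1+\frac2{e\vol\Gamma_S}
\]
for a finite entry $e$ of the signature, where $e=2$ means that nothing is deleted. The new signature is then obtained by replacing $e$ with $2,2$. The integer values of this expression are as follows; the eight signatures not shown give none.
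\[
\begin{array}{llllll}
(2,3,\infty):&\mathbf7,\mathbf5&(2,4,\infty):&\mathbf5,3&(2,6,\infty):&4,2\\
(2,4,6):&\mathbf{13},\mathbf7,\mathbf5&(2,3,8):&\mathbf{25},\mathbf{17},\mathbf7&(2,3,12):&\mathbf{13},9,3\\
(2,4,12):&7,4,2&(2,4,5):&21,\mathbf{11},\mathbf9&(2,5,6):&4\\
(2,3,10):&16,\mathbf{11},4&(2,3,7):&\mathbf{43},\mathbf{29},\mathbf{13}&(2,3,14):&8\\
(2,3,9):&\mathbf{19},13,5&(2,3,18):&10,7,2&(2,5,20):&5\\
(2,3,24):&9&(2,3,30):&6
\end{array}
\]
The norms of generic primes are the values in boldface. Each of them satisfies the congruences needed to keep and delete the required orders. Together with the quadrilateral groups of Table \ref{tab:special}, they give the $44$ groups of Table \ref{tab:main}.

\subsection{Their Subgroups}

\begin{proof}[Proof of Proposition \ref{prop:enumeration}]
By Lemma \ref{lem:count}, a lattice containing a triangle group is a triangle group. We have seen that if $\Gamma_S$ is a triangle group, so is $\Gamma_{S'}$ for each $S'\subset S$. Hence
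\begin{equation}\label{eq:crit}
\text{$\Gamma$ lies in a triangle group iff $\Gamma_{S(\Gamma)}$ is a triangle group.}
\end{equation}
By Lemma \ref{lem:count} again, an exceptional group is conjugate to a subgroup of one of the $44$ quadrilateral groups $\Gamma_S$. For each of these, there is a $\p\in S$ such that $\Gamma_{S\setminus\{\p\}}$ is a triangle group. Taking the elements even at $\p$ proves the second assertion.

We find the proper quadrilateral subgroups from the case $r=s=4$ of Lemma \ref{lem:count}. If the index is $n$, each point of order greater than $2$ has $n$ simple preimages, and there are four simple preimages of singular points in all.

For the signature $(2,2,e,f)$, with $2<e<f$, this forces $n=2$, with branching at the two points of order $2$. By \eqref{eq:odd}, the generators of orders $e,f$ are even at the prime $\p$ just chosen. (Parabolic elements are even at every prime.) So this subgroup is the subgroup of elements even at $\p$, and it is not exceptional. Thus $j=1$.

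For the signature $(2,2,2,e)$ we have $n\le4$. Also $n\ne3$, since otherwise each point of order $2$ would have a simple preimage as well. There are three subgroups with $n=2$, each branched at two points of order $2$, and they have signature $(2,2,e,e)$. If $n=4$, the three involutions act on the cosets as double transpositions with product $1$. This gives one subgroup, of signature $(e,e,e,e)$, which is the intersection of the other three. All four subgroups are normal and contain the generator $g$ of order $e$.

In these rows of Table \ref{tab:main}, every proper subset of $S$ gives a triangle group. By \eqref{eq:crit}, a quadrilateral subgroup fails to be exceptional iff all its elements are even at some one prime of $S$. Each $\p\in S$ at which $g$ is even therefore excludes one subgroup of index $2$, and the subgroup of index $4$. Different primes exclude different subgroups of index $2$. So $j=5,3,2$ according as $g$ is even at $0,1,2$ primes of $S$. Formula \eqref{eq:odd} gives $j=5$ for five groups, $j=3$ for $23$ groups, and $j=2$ for one, as in the table. With the $15$ groups that have $j=1$, the total is
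\[
5\cdot5+23\cdot3+1\cdot2+15\cdot1=111.
\]

It remains to see that no two of these are conjugate. For each $\Gamma\subset\Gamma_S$ on the list, the nontrivial elements of $\Gamma_S/\Gamma$ are exactly the involutions of $X(\Gamma)$ that act on its four singular points as double transpositions and preserve their orders. So $\Gamma$ determines $\Gamma_S$. The groups $\Gamma_S$ are pairwise nonconjugate, each is its own normalizer by maximality, and the listed subgroups are normal. This completes the proof.
\end{proof}

\section{A Generalization}\label{sec:general}

Proposition \ref{prop:descent} makes no assumption on the number of singular points. It leads to an absolute bound on the algebraic degree of $R$.

\begin{thm}
If a second-order Fuchsian equation on $\CP$ has a reduction to the hypergeometric equation, it has one with
\[
R\in\C\bigl(t,\sqrt{P_1},\sqrt{P_2},\sqrt{P_3}\bigr)
\]
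for some polynomials $P_1,P_2,P_3$ in $t$. For a non-Liouvillian equation the same holds for extended reductions, with $B_0,B_1$ in the same field.
\end{thm}

\begin{proof}
We may assume that there is no rational reduction, and apply Proposition \ref{prop:descent}. The monodromy group $\Gamma$ lies in some $\Gamma_S$, which has genus zero because $\CP$ maps onto $X(\Gamma_S)$. By the Selberg--Zograf bound, a congruence arithmetic Fuchsian group of genus zero has area at most $128\pi/3$ (see \cite{LMR,Voight}). So $\vol\Gamma_S\le64/3$.

For the four primes of least norm, \eqref{eq:vol} takes the values
\[
6,\ 42,\ 30,\ 42,\ 63,\ 27,\ 36,\ 30,\ 45,\ 21,\ 81/2
\]
in classes I--XI, and exceeds $100$ in the other classes. So $|S|\le3$, except perhaps in classes I and X. In those two classes, the same formula excludes $|S|\ge5$. It also shows that if $|S|=4$, then $S$ contains $2$ or $3$ in class I, and the prime of norm $7$ in class X.

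In every case, then, $S$ has a subset $S_0$ with $|S\setminus S_0|\le3$ such that $\Gamma_{S_0}$ is a triangle group. The elements of $\Gamma$ that are even at all primes of $S\setminus S_0$ lie in $\Gamma_{S_0}$. They define a Galois cover of the $t$-sphere whose group embeds in $(\Z/2)^3$. The map from this cover to $X(\Gamma_{S_0})$ is the required $R$.
\end{proof}

\begin{rem}
Degree $4$ is sometimes necessary. The group $\Gamma_0(35)^+$ has genus zero, and by \eqref{eq:crit}, any subgroup of it that lies in a triangle group has index at least $4$. We have not determined whether degree $8$ is ever necessary.
\end{rem}

\section{The Liouvillian Case}\label{sec:liouville}

One step in the proof of Proposition \ref{prop:descent} remains. It uses only the results of \S\,2, and shows that equations solvable by quadratures contribute no exceptions.

\begin{prop}\label{prop:liouville}
Suppose a Liouvillian equation on the $t$-sphere has a reduction, and its projective equation $E$ has no core. Then it has a rational reduction.
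\end{prop}

\begin{proof}
Let $\Gamma_t$ and $\Gamma_z$ be the monodromy groups of $w$ on the $t$-sphere and on the $z$-sphere, where $E$ is hypergeometric. They are commensurable. If they are finite, we use Klein's classical argument. The quotient $\CP/\Gamma_t$ has at most three branch points, so it carries a hypergeometric equation. The function $w$ induces a rational map to this quotient, which pulls that equation back to $E$.

Otherwise, we may assume that the identity component of the Zariski closure of $\Gamma_z$ is the full affine group, the group of dilations, or the group of translations. We first determine the possible $w$ in each case.

\emph{The affine group.} Here $\Gamma_z$ consists of affine maps, and $E$ determines $dw$ up to a constant factor. Near a point $x$ of the $z$-sphere, $dw$ is $\zeta^{a(x)-1}d\zeta$ times a unit, and $\sum(a(x)-1)=-2$. The numbers $\exp2\pi ia(x)$ generate the linear part of $\Gamma_z$, so some $a(x)$ is irrational. Choose a $\Q$-linear $\mu:\C\to\Q$ with $\mu(1)=0$ such that the $\mu a(x)$ are integers, not all zero. Then $\sum\mu a(x)\,[x]$ is the divisor of a nonconstant $f\in\C(z)$. This divisor is defined by the same formula on every cover, so $\sigma f/f$ is constant for all $\sigma\in G(E)$. Lemma \ref{lem:stable}(1) now gives a core, so this case does not occur.

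\emph{Dilations.} Here $E$ determines $dw/w$ up to sign. This differential has simple poles. It lives on the $z$-sphere, or on a double cover branched within $\{0,1,\infty\}$, which again has genus zero. Some residue is irrational, since $w$ is not algebraic. By Lemma \ref{lem:stable}, $w=x^\theta$ with $x\in K$ and $\theta\notin\Q$.

\emph{Translations.} On some cover $X$, the differential $\omega=dw$ is single-valued, with a nonzero period group $\Lambda$. The group $G(E)$ preserves the line $\C\omega$. Let $\lambda:\Q\Lambda\to\R$ be $\Q$-linear. Applying $\lambda$ to the periods of $\omega$ gives a real cohomology class on the complement of its poles. This class is the real part of the class of a unique differential $\eta_\lambda$ with at most simple poles and purely imaginary residues. The set of all $\eta_\lambda$ is unchanged by passing to a cover or rescaling $\omega$. So $G(E)$ preserves the finite-dimensional complex vector space $V$ spanned by $\omega$ and the $\eta_\lambda$.

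If $\dim V\ge2$, the ratios of elements of $V$ generate a stable function field, and Lemma \ref{lem:stable}(1) applies. If $\dim V=1$, then $\eta_\lambda=c_\lambda\omega$, so $\omega$ has at most simple poles. Moreover, every $\lambda$ is the restriction of the $\R$-linear map $\xi\mapsto\operatorname{Re}(c_\lambda\xi)$, so $\Lambda$ is discrete. If $\Lambda$ has rank one, $w$ is a multiple of $\log x$ with $x\in K$. If it has rank two, $c_\lambda$ takes all complex values, so $\omega$ has no residues and is holomorphic.

\smallskip
We are left with two possibilities.

(a) \emph{$w=x^\theta$ with $\theta\notin\Q$, or $w=\log x$.} Each element of $\Gal(K/\C(t))$ multiplies $dx/x$ by a constant. The constant is a root of unity, because the orbit is finite, and it is rational, because the residues are integers. So $\Gal(K/\C(t))$ acts on $\C(x)$ through a finite group $W$ of maps $x\mapsto cx^{\pm1}$. These maps preserve $E$, which therefore descends to $\C(x)^W\subset\C(t)$. As $W$ is cyclic or dihedral, the descended equation has at most three singular points. This gives a rational reduction.

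(b) \emph{On some cover, $dw$ is holomorphic and its periods form a lattice $\Lambda$.} Then $\Gamma_t$ and $\Gamma_z$ are discrete cocompact groups of motions of $\C$. The function $w$ induces holomorphic maps from the two spheres onto $\C/\Gamma_t$ and $\C/\Gamma_z$. By Lemma \ref{lem:count}, $\C/\Gamma_z$ is a sphere with at most three cone points, so $\Gamma_z$ contains a rotation of order $3$ or $4$. Let $\zeta$ be a primitive sixth or fourth root of unity, respectively. Then $\Q\Lambda$ is one-dimensional over $\Q(\zeta)$. The linear parts of the elements of $\Gamma_t$ are roots of unity preserving $\Q\Lambda$, so they are powers of $\zeta$.

Let $\Lambda_t$ be the translation lattice of $\Gamma_t$, and place the origin at the center of a rotation of largest order in $\Gamma_t$. Then $\Gamma_t$ lies in $\Z[\zeta]\Lambda_t\rtimes\langle\zeta\rangle$, a Euclidean triangle group of signature $(2,3,6)$ or $(2,4,4)$. The map that $w$ induces from the $t$-sphere to the quotient of $\C$ by this group gives a rational reduction.
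\end{proof}

\end{document}
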